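\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\def\F{\mathbb F}
\def\PG{{\rm PG}}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cX{\mathcal X}
\def\cJ{\mathcal J}
\def\cN{\mathcal N}
\newcommand{\gb}[1]{\genfrac{[}{]}{0pt}{}{#1}{2}_q}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Rigidity in the sum-rank metric: a classification of non-additive
MSRD cone codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartoli, Grimaldi and Longobardi constructed scalar-closed, non-additive
maximum sum-rank distance (MSRD) codes in $\F_{q^m}^N$ as cones over switched
$\sigma$-rational normal curves, and determined which switchings of norm
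components give exterior sets. We remove every assumption on the shape of the
base. If $m\geq11$, one block has length $m$, another has length at least $3$,
and $2\leq\delta\leq N-m-4$, then every maximum exterior set is a line or a
switched curve. In this range we obtain all non-additive scalar-closed MSRD
codes of distance $\delta$ with the given linearized Reed--Solomon vertex, and
the exact largest number of blocks they can have. With no hypothesis on the
vertex, we prove that every scalar-closed MSRD code with $q-1$ blocks of length
$m\geq2$ and distance $N-1$ is linear. In contrast, non-additive MSRD codes
with $q-1$ blocks exist for every $2\leq\delta\leq N-1$ if the blocks have
length at most $m/2$.
\end{abstract}

\section{Introduction}

The basic optimal codes in the sum-rank metric are the linearized
Reed--Solomon (LRS) codes of Mart\'inez-Pe\~nas \cite{MP}. They are MSRD for
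any number $\ell\leq q-1$ of blocks of length at most $m$, the blocks being
attached to the elements of a set $\Lambda\subseteq\F_q^*$. Most later work
concerns linear codes; see \cite{AZ} for a recent account.

For one block, non-additive optimal codes were obtained from exterior sets in
\cite{CMP,DS,DD,DGL}, and by other switchings in \cite{OO,SKO}. Bartoli,
Grimaldi and Longobardi \cite{BGL} carried the geometric construction over to
several blocks. Their codes $\cC_{S,T}$ are cones whose vertex is an LRS code
$K$. The base $\cE_{S,T}\subseteq\PG(\delta,q^m)$ consists of norm components
of a $\sigma$-rational normal curve and of a line. Their main theorem says that
a set \emph{of this shape} is exterior exactly when a multiplicative condition
$(\diamond)$ holds. A non-additive code results only if $\Lambda$ lies in a
coset of a proper subgroup of $\F_q^*$. Thus $\ell\leq(q-1)/2$, and no example
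with $\ell\geq2$ arises when $q-1$ is prime. It is natural to ask whether a
different base could avoid this restriction.

Our main result, Theorem \ref{thm:main}, answers this by a classification.
Suppose that $m\geq11$, that one block has length $m$ and another has length at
least $3$, and that $2\leq\delta\leq N-m-4$. Then \emph{every} exterior set
with $q^m+1$ points is a line or one of the sets $\cE_{S,T}$. There is no
restriction on $q$, $\sigma$ or $\Lambda$. Hence the codes $\cC_{S,T}$ are the
only non-additive scalar-closed MSRD codes which are unions of cosets of $K$
(Corollary \ref{cor:codes}). In particular, the subgroup restriction is
necessary for any cone with this vertex. We know of no earlier classification
of these exterior sets.

For $\delta=2$ the problem concerns nuclei of plane sets. We start from a
classical consequence of Segre's lemma of tangents \cite{Segre}, in the
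setting of Blokhuis and Wilbrink \cite{BW}. It produces many $\F_q$-sublines
inside the exterior set. The key new observation is that, off one special line,
each subline is produced at most twice (Lemma \ref{lem:twice}). Counting then
forces a large part of the set onto one line. A Singer group and Weil's bound
identify this line and the remaining points, and projection gives the result
for larger $\delta$.

We complement the classification in two directions. Propositions
\ref{prop:subfield}--\ref{prop:two} give non-additive MSRD codes free of
Condition $(\diamond)$, either with blocks of length at most $m/2$ or with
$\delta=2$. They show that neither the block of length $m$ nor the vertex can
simply be omitted from the hypotheses. Theorem \ref{thm:full} shows that, for
all $q$ and all $m\geq2$, a scalar-closed MSRD code with $q-1$ blocks of length
$m$ and distance $N-1$ is linear. So no construction whatever gives
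non-additive scalar-closed codes for all the parameters of LRS codes.

The classification is not proved for $m\leq10$ or for the $m+3$ largest values
of $\delta$, and for one block we have only Remark \ref{rem:one}. We also leave
open whether $\ell\leq(q-1)/2$ holds for all non-additive scalar-closed MSRD
codes with blocks of length $m$ and $3\leq\delta\leq N-1$.

The paper is organized as follows. Sections \ref{sec:prel} and \ref{sec:codes}
fix notation and recall the codes of \cite{BGL}. Section \ref{sec:proj}
describes the projections. Section \ref{sec:plane} settles the planar case and
Section \ref{sec:class} contains the classification. Section \ref{sec:further}
gives the further families, and Section \ref{sec:full} deals with $\ell=q-1$.

\section{Preliminaries and Notation}\label{sec:prel}

Let $m\geq2$, $Q=q^m$, $\F=\F_Q$ and $\theta=(Q-1)/(q-1)$. Let $\sigma$
generate $\operatorname{Gal}(\F\vert\F_q)$, and put $N_0(a)=1$ and
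$N_j(a)=a^{1+\sigma+\cdots+\sigma^{j-1}}$. Thus $N_m$ is the norm onto $\F_q$.
For $b\in\F_q^*$, the class $\cN_b=\{t\in\F:N_m(t)=b\}$ has $\theta$ elements.
It equals $\{ax^{\sigma-1}:x\in\F^*\}$ for any $a\in\cN_b$.

Let $1\leq n_i\leq m$ and $N=n_1+\cdots+n_\ell$. The \emph{sum-rank weight} of
$\mathbf z=(\boldsymbol z^{(1)}\mid\cdots\mid\boldsymbol z^{(\ell)})\in\F^N$,
where $\boldsymbol z^{(i)}\in\F^{n_i}$, is the sum over $i$ of the dimension of
the $\F_q$-span of the entries of $\boldsymbol z^{(i)}$. A code of minimum
distance $\delta$ has at most $Q^{N-\delta+1}$ words, and is \emph{MSRD} if
equality holds. It is \emph{scalar-closed} if it is closed under multiplication
by $\F$. A scalar-closed code is additive if and only if it is linear, by which
we mean $\F$-linear.

\begin{prop}[{\cite[Theorem 3.4]{Neri}}]\label{prop:roots}
Let $(f_0,\ldots,f_d)\in\F^{d+1}$ be nonzero, and let $c_1,\ldots,c_r\in\F^*$
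have distinct norms. The kernels of the $r$ maps
$x\mapsto\sum_jf_jN_j(c_i)x^{\sigma^j}$ have $\F_q$-dimensions adding up to at
most $d$.
\end{prop}

We use Weil's bound in the following form \cite[Theorem 5.41]{LN}. If $\chi$ is
a multiplicative character of $\F$ of order $e>1$, and $g\in\F[X]$ has $d$
distinct roots in its splitting field and is not a constant times an $e$-th
power, then $|\sum_{t\in\F}\chi(g(t))|\leq(d-1)\sqrt Q$.

\begin{lem}\label{lem:weil}
Let $q\geq3$ and $M(t)=(\alpha t+\beta)/(\gamma t+\epsilon)$, with
$\alpha\epsilon\neq\beta\gamma$. Suppose that $M$ is not a constant multiple of
$t$ or of $1/t$. For $b,c\in\F_q^*$, the number of $t\in\cN_b$ with
$M(t)\in\cN_c$ differs from $Q/(q-1)^2$ by at most $2\sqrt Q$.
\end{lem}

\begin{proof}
Let $\chi_0$ be a character of $\F_q^*$ of order $q-1$, and let
$\chi=\chi_0\circ N_m$. The number in question is
\[
\frac1{(q-1)^2}\sum_{i,j=1}^{q-1}\overline{\chi_0}(b^ic^j)\sum_{t\in\F}
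\chi\bigl(t^i(\alpha t+\beta)^j(\gamma t+\epsilon)^{2(q-1)-j}\bigr).
\]
For $i=j=q-1$ the inner sum lies between $Q-3$ and $Q$. Otherwise the
polynomial has a root whose multiplicity is not divisible by $q-1$: a nonzero
root of one of the last two factors if $j\neq q-1$, and $0$ if $j=q-1$. By
Weil's bound the inner sum then has absolute value at most $2\sqrt Q$.
\end{proof}

By the Cauchy--Schwarz inequality, if $r$ sets of size $a$ meet pairwise in at
most $b$ elements, then their union has size at least
\begin{equation}\label{eq:union}
\frac{ra^2}{a+(r-1)b}.
\end{equation}
The number $\gb d$ of $2$-subspaces of $\F_q^d$ satisfies, for $q\geq3$ and
$d\geq2$,
\begin{equation}\label{eq:gauss}
q^{2d-4}\leq\gb d<2q^{2d-4},\qquad \gb{d+1}-\gb d\geq q^{2d-2}.
\end{equation}
A \emph{subline} is the set of $q+1$ projective points defined by
$\langle p,p'\rangle_{\F_q}$, where $p,p'$ are $\F$-independent. Three distinct
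collinear points lie on a unique subline. A subline determines
$\langle p,p'\rangle_{\F_q}$ up to a factor in $\F^*$.

\section{The non-additive MSRD codes
\texorpdfstring{$\cC_{S,T}$}{C(S,T)}}\label{sec:codes}

Let $2\leq\delta\leq N-1$. Choose $a_1,\ldots,a_\ell\in\F^*$ with distinct
norms $\lambda_1,\ldots,\lambda_\ell$, forming the set $\Lambda$, and choose
$\F_q$-subspaces $V_i\leq\F$ of dimension $n_i$. Put
\[
v_a(x)=\bigl(N_j(a)x^{\sigma^j}\bigr)_{0\leq j\leq\delta},\qquad
L_i=\{\langle v_{a_i}(x)\rangle:0\neq x\in V_i\}\subseteq\PG(\delta,Q).
\]
We call $(L_1,\ldots,L_\ell)$ an \emph{LRS system} and put $L=\bigcup_iL_i$.
Let $\mathbf H$ be the $(\delta+1)\times N$ matrix whose $i$-th block has
columns $v_{a_i}(x)$, with $x$ running through a basis of $V_i$. It has full
rank, and $K=\ker\mathbf H$ is an LRS code of dimension $N-\delta-1$ with no
nonzero word of weight less than $\delta+2$ \cite[Lemma 6.3]{BGL}.

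Dividing row $j$ of $\mathbf H$ by $N_j(a_1)$ replaces each $a_i$ by $a_i/a_1$
and does not change $K$. \emph{We therefore assume that $a_1=1$}, and put
$G=\langle\Lambda\rangle\leq\F_q^*$.

Let $P(t)=(N_j(t))_{0\leq j\leq\delta}$, $A=(0,\ldots,0,1)$ and $B=P(0)$; we
use the same symbol for a vector and its point. The $\sigma$-rational normal
curve $\cX=\{A\}\cup\{P(t):t\in\F\}$ and the line $AB$ are partitioned into
$\{A,B\}$ and, respectively, the components
\[
\cX_b=\{P(t):t\in\cN_b\},\qquad
\cJ_b=\{(1,0,\ldots,0,(-1)^{\delta+1}u):u\in\cN_b\}\qquad(b\in\F_q^*).
\]
Since $v_a(x)=xP(ax^{\sigma-1})$, the map $v_a$ identifies $\PG(m-1,q)$ with
$\cX_{N_m(a)}$. In particular $L_i\subseteq\cX_{\lambda_i}$.

Let $\Omega_r$ be the union of the subspaces spanned by at most $r+1$ points of
$L$. A \emph{maximum exterior set} is a set $\cE$ of $Q+1$ points such that no
line through two of them meets $\Omega_{\delta-2}$. For any point set $\cE$,
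put
\[
\cC(\cE)=K\cup\{\mathbf z\in\F^N\setminus K:
\langle\mathbf H\mathbf z^{\mathsf T}\rangle\in\cE\}.
\]

\begin{prop}\label{prop:dictionary}
The scalar-closed MSRD codes $\cC$ of distance $\delta$ with $\cC+K=\cC$ are
exactly the codes $\cC(\cE)$ with $\cE$ a maximum exterior set. Such a code is
additive if and only if $\cE$ is a line.
\end{prop}

\begin{proof}
The scalar-closed unions of cosets of $K$ of size $Q^{N-\delta+1}$ are the sets
$\cC(\cE)$ with $|\cE|=Q+1$. The differences of codewords are the vectors whose
syndrome lies in the span of two points of $\cE$. By \cite[Lemma 4.3]{BGL}, the
nonzero syndromes of the vectors of weight less than $\delta$ represent exactly
the points of $\Omega_{\delta-2}$, and $K$ contains no nonzero vector of such
weight. This proves the first claim. Finally, $\cC(\cE)$ is linear exactly when
its syndromes form a subspace.
\end{proof}

For a partition $\F_q^*=S\,\dot\cup\,T$, define
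\[
\cE_{S,T}=\{A,B\}\cup\bigcup_{b\in S}\cX_b\cup\bigcup_{a\in T}\cJ_a,
\qquad\cC_{S,T}=\cC(\cE_{S,T}).
\]
With our normalization, the condition of \cite{BGL} reads as follows
\cite[Remark 5.4 and Lemma 5.6]{BGL}:
\begin{equation}\tag{$\diamond$}\label{eq:diamond}
S\text{ is a union of cosets of }G\text{ other than }G\text{ itself}.
\end{equation}

\begin{thm}[{\cite[Theorem 5.8]{BGL}}]\label{thm:BGL}
The set $\cE_{S,T}$ is a maximum exterior set if and only if
\eqref{eq:diamond} holds.
\end{thm}

\section{The projection maps}\label{sec:proj}

For $z\in\F^*$ define
\[
\pi_z:\F^{\delta+1}\to\F^\delta,\qquad
\pi_z(p)=\bigl(p_{j+1}-z^{\sigma^j}p_j\bigr)_{0\leq j<\delta}.
\]
Its kernel is spanned by $P(z)$, so it is a projection from $P(z)$. We use the
symbols $v_a,\cX_b,\cJ_b,A,B$ in every dimension. In $\PG(1,Q)$ we have
$\cX_b=\cJ_b$.

\begin{lem}\label{lem:proj}
Let $\mu=N_m(z)$.
\begin{enumerate}
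\item[$(i)$] The map $\pi_z$ sends $\cX_b$ bijectively onto $\cX_b$ for
$b\neq\mu$, and sends $\cX_\mu\setminus\{P(z)\}$ into $\cX_\mu$.
\item[$(ii)$] It fixes $A$ and $B$, and sends $\cJ_b$ bijectively onto
$\cJ_{b/\mu}$.
\item[$(iii)$] Let $P(z)\in L_i$ and let $\cE$ be a maximum exterior set. Then
$\pi_z$ is injective on $\cE$, so $\pi_z(\cE)=\PG(1,Q)$ if $\delta=2$. If
$\delta\geq3$, then $\pi_z(\cE)$ is a maximum exterior set for an LRS system
with the same elements $a_j$ and with $n_i$ lowered by one, an empty block
being discarded.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\pi_z(v_a(x))=v_a(ax^\sigma-zx)$. The kernel of $x\mapsto ax^\sigma-zx$
has dimension $1$ if $N_m(a)=\mu$ and is trivial otherwise. This gives $(i)$,
and $(ii)$ is immediate from the definition.

In $(iii)$, no line through two points of $\cE$ contains $P(z)$, which gives
injectivity. The new system is defined by the subspaces
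$\{a_jx^\sigma-zx:x\in V_j\}$. The preimage of a span of at most $\delta-2$ of
its points is spanned by at most $\delta-1$ points of $L$. Hence $\pi_z(\cE)$
is exterior.
\end{proof}

\section{The planar setting}\label{sec:plane}

Throughout this section, $\delta=2$, $m\geq11$, $n_1=m$ and $n_2\geq3$. In
particular $q\geq3$ and $L_1=\cX_1$. We write $v=v_1$. The curve $\cX$ has
equation $X_0^\sigma X_2=X_1^{\sigma+1}$.

Let $\cE$ be a maximum exterior set. Every point of $L$ is a \emph{nucleus} of
$\cE$: it is not in $\cE$, and each line through it contains exactly one point
of $\cE$. For distinct $Z,Z'\in L$, let $R(Z,Z')$ be the point of $\cE$ on
$ZZ'$.

A \emph{chord} is a line through two points of $\cX_1$. By Proposition
\ref{prop:roots}, the chords correspond bijectively to the lines of
$\PG(m-1,q)\cong\cX_1$, and they miss $\cX_b$ for $b\neq1$.

The first lemma is classical (cf.\ \cite{Segre,BW}); we include its proof.

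\begin{lem}\label{lem:segre}
If $Z,Z',Z''\in L$ are not collinear, then $R(Z,Z')$, $R(Z,Z'')$ and
$R(Z',Z'')$ are collinear.
\end{lem}

\begin{proof}
Take the three nuclei as the fundamental triangle. Let $(0,r_0,1)$, $(1,0,r_1)$
and $(r_2,1,0)$ be the points of $\cE$ on its sides. On the points of $\cE$
with $X_1X_2\neq0$, the ratio $X_1/X_2$ takes each value in $\F^*$ once, so its
product is $-1$. The same holds for $X_2/X_0$ and $X_0/X_1$. When the three
products are multiplied, the points off the triangle cancel, leaving
$r_0r_1r_2=-1$. The determinant of the three points is $r_0r_1r_2+1=0$.
\end{proof}

For $Z\in\cX_1$, the chords through $Z$ are the points of the quotient geometry
$\Gamma_Z\cong\PG(m-2,q)$. Let $\rho_Z:\Gamma_Z\to\cE$ be the injective map
sending each of them to its point in $\cE$.

\begin{lem}\label{lem:twice}
The map $\rho_Z$ sends every line of $\Gamma_Z$ onto a subline. A subline not
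contained in $AB$ arises in this way for at most two points $Z\in\cX_1$.
\end{lem}

\begin{proof}
Let $Z=P(z)$. A line of $\Gamma_Z$ consists of the chords joining $Z$ to the
points $\langle v(x)\rangle$, $0\neq x\in W$, where $W$ is a $2$-dimensional
$\F_q$-subspace whose chord misses $Z$. Let $R_0$ be the point of $\cE$ on that
chord, and let $\mathfrak s$ be the image of the line under $\rho_Z$. We have
$R_0\notin\mathfrak s$, and by Lemma \ref{lem:segre} any two points of
$\mathfrak s$ are collinear with $R_0$. So $\mathfrak s$ lies on a line. This
line misses $Z$, because it contains two points of $\cE$. Moreover,
\[
\pi_z(\mathfrak s)=\{(w,w^\sigma):0\neq w\in W'\},\qquad
W'=\{x^\sigma-zx:x\in W\},
\]
is a subline. Hence so is $\mathfrak s$.

Now fix $p,p'$ such that $\mathfrak s$ is defined by
$\langle p,p'\rangle_{\F_q}$. Whenever $\mathfrak s$ arises from $P(z)$, there
are $\gamma,w,w'\in\F^*$ with $\pi_z(p)=\gamma(w,w^\sigma)$ and
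$\pi_z(p')=\gamma(w',w'^\sigma)$. Consider the polynomials
\[
E(Y)=p_2-p_1Y,\qquad F(Y)=p_1^\sigma-p_0^\sigma Y,
\]
and the polynomials $E',F'$ defined in the same way by $p'$. At $Y=z^\sigma$
they take the values $\gamma w^\sigma$, $\gamma^\sigma w^\sigma$,
$\gamma w'^\sigma$ and $\gamma^\sigma w'^\sigma$. Thus $z^\sigma$ is a root of
$EF'-E'F$, which has degree at most $2$.

Suppose that three values of $z$ occur, so that $EF'=E'F$. The point
$\langle p\rangle$ is not in $\cX_1$, while its projection is. By Lemma
\ref{lem:proj} it is not on $\cX$, that is, $p_0^\sigma p_2\neq
p_1^{\sigma+1}$. So $E$ and $F$ are linearly independent, hence coprime, and
$E'=cE$, $F'=cF$ for some $c\in\F$. This means that
\[
p_2'=cp_2,\qquad p_1'=cp_1,\qquad p_1'^\sigma=cp_1^\sigma,\qquad
p_0'^\sigma=cp_0^\sigma.
\]
If $p_1\neq0$, then $c^\sigma=c$ and $p'=cp$, which is false. Hence
$p_1=p_1'=0$ and $\mathfrak s\subseteq AB$.
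\end{proof}

\begin{lem}\label{lem:line}
There is a line $y$ containing $R(Z,Z')$ for all distinct $Z,Z'\in\cX_1$.
\end{lem}

\begin{proof}
It is enough to find one $Z$ for which $\rho_Z(\Gamma_Z)$ lies on a line $y$.
Indeed, if the chord $Z'Z''$ misses $Z$, then $R(Z',Z'')\in y$ by Lemma
\ref{lem:segre}. Suppose that there is no such $Z$.

Call a line \emph{rich} if it is $AB$ or contains more than $2\sqrt Q$ points
of $\cE$. By \eqref{eq:union}, any $\lceil\sqrt Q\rceil$ lines of the second
kind would contain more than $4Q/3$ points of $\cE$. So there are fewer than
$\sqrt Q+1$ rich lines.

Fix $Z$. By Lemma \ref{lem:twice} and our assumption, the preimages of the rich
lines under $\rho_Z$ are proper subspaces of $\Gamma_Z$. Any two share at most
one point, so their vector dimensions add up to at most $m$. Thus the largest
has vector dimension at most $m-2$, and all the others at most $m/2$. By
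\eqref{eq:gauss}, the number of lines of $\Gamma_Z$ not mapped into a rich line
is at least
\[
\gb{m-1}-\gb{m-2}-2q^{m-4}\sqrt Q\ \geq\ q^{2m-6}-2q^{3m/2-4}\ \geq\
\tfrac89\,q^{2m-6}.
\]
There are $\theta>q^{m-1}$ choices of $Z$. By Lemma \ref{lem:twice}, $\cE$
contains at least $\frac49q^{3m-7}$ distinct sublines on lines that are not
rich. Each has $q^3-q\geq\frac89q^3$ ordered triples of distinct points, and no
triple is counted twice. On the other hand, the number of ordered triples of
distinct points of $\cE$ lying on a line that is not rich is at most
$(Q+1)Q(2\sqrt Q-2)<2Q^{5/2}$. Therefore
\[
\tfrac{32}{81}\,q^{3m-4}<2q^{5m/2},\qquad\text{that is,}\qquad
q^{m/2-4}<\tfrac{81}{16}.
\]
This is false, since $q^{m/2-4}\geq3^{3/2}>5.19$.
\end{proof}

For the next two lemmas \emph{assume that $\cE\neq y$}, and put
$D=y\setminus\cE$. The line $y$ contains two points of $\cE$, and hence no
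nucleus. Call a point \emph{free} if it lies on no chord. Each chord meets $y$
in its unique point of $\cE$, so all points of $D$ and of $\cE\setminus y$ are
free. The lines joining a point of $\cE\setminus y$ to the $\theta$ points of
$\cX_1$ are therefore distinct, and they meet $y$ in points of $D$. Hence
\begin{equation}\label{eq:D}
|D|\geq\theta.
\end{equation}
The Singer group
$\Sigma=\{\operatorname{diag}(\gamma,\gamma^\sigma,\gamma^{\sigma^2}):
\gamma\in\F^*\}$ preserves $\cX_1$, and so it preserves the set of free points.

\begin{lem}\label{lem:coordinate}
The line $y$ is one of $X_0=0$, $X_1=0$, $X_2=0$.
\end{lem}

\begin{proof}
There are $r=\gb m\geq q^{2m-4}$ chords. By \eqref{eq:union} they cover at
least $r(Q+1)^2/(r+Q)$ points. So the number of free points is less than
\[
(Q+1)^2-\frac{r(Q+1)^2}{r+Q}=\frac{Q(Q+1)^2}{r+Q}<2q^{m+4}.
\]
A point with no zero coordinate has a $\Sigma$-orbit of size $\theta$, so there
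are fewer than $2q^5$ free orbits of this kind. By Proposition
\ref{prop:roots}, such an orbit meets any line in at most $q+1$ points. If $y$
is not a coordinate line, then at most three of its points have a zero
coordinate. Thus $|D|\leq3+2q^5(q+1)<q^7<\theta$, contradicting \eqref{eq:D}.
\end{proof}

\begin{lem}\label{lem:tangent}
We have $y=AB$.
\end{lem}

\begin{proof}
We must exclude $X_0=0$ and $X_2=0$. Reversing the coordinates gives an LRS
system with the same block lengths for the generator $\sigma^{-1}$, with
$a_i^{-\sigma^{-1}}$ in place of $a_i$. So it suffices to consider the case
where $y$ is $X_0=0$. Write $Y(\eta)=(0,1,\eta)$.

The chords through a fixed point of $\cX_1$ meet $y$ in more than two points,
so some $Y(\eta)$ with $\eta\neq0$ is not free. Its $\Sigma$-orbit is
$Y(\cN_c)$, where $c=N_m(\eta)$. Hence $Y(\cN_c)\subseteq\cE$.

Let $P(z)\in L_2$. For $t\in\cN_1$, the line $P(z)P(t)$ meets $y$ in
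\[
Y\bigl(z^\sigma+t(t-z)^{\sigma-1}\bigr).
\]
The map $t\mapsto t(t-z)^{\sigma-1}$ is the one induced by $\pi_z$, so it
permutes $\cN_1$. Since $Q/(q-1)^2>2\sqrt Q$, Lemma \ref{lem:weil} shows that
$z^\sigma+\cN_1$ meets $\cN_c$. Thus $R(P(z),P(t_0))\in y$ for some
$t_0\in\cN_1$. Lemma \ref{lem:segre}, applied to $P(z),P(t_0),P(t)$, now gives
$R(P(z),P(t))\in y$ for every $t\in\cN_1$. Therefore
\[
Y(z^\sigma+\cN_1)\subseteq\cE\qquad\text{whenever }P(z)\in L_2.
\]

As $n_2\geq3$, we may choose $r=q^2$ such values of $z$. By Lemma
\ref{lem:weil} and the inequality $3q^4\leq\sqrt Q$, two of the corresponding
sets $z^\sigma+\cN_1$ share at most
\[
\frac Q{(q-1)^2}+2\sqrt Q\leq\frac{\theta}{q-1}\Bigl(1+\frac1r\Bigr)
\]
elements. By \eqref{eq:union}, their union has more than $(Q-1)r/(r+q-1)$
elements. Hence
\[
|D|<2+\frac{(Q-1)(q-1)}{q^2+q-1}<2+\frac{Q-1}{q+1}<\theta,
\]
which contradicts \eqref{eq:D}.
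\end{proof}

\begin{prop}\label{prop:plane}
Either $\cE$ is a line, or $\cE\subseteq\cX\cup AB$.
\end{prop}

\begin{proof}
Suppose that $\cE$ is not a line, so that $y=AB$. We first show that
$\cJ_1\subseteq\cE$. Let $w\in\F^*$. The map
$u\mapsto\operatorname{Tr}_{\F/\F_q}(wu^{1+\sigma})$ is a quadratic form in
$m\geq3$ variables over $\F_q$, so it vanishes at some $u\neq0$. By the
additive form of Hilbert's Theorem 90, $wu^{1+\sigma}=\xi^\sigma-\xi$ for some
$\xi$. Put $x=1/u$ and $x'=\xi/u$. Then $xx'^\sigma-x^\sigma x'=w$, and
\[
x'^\sigma v(x)-x^\sigma v(x')=(w,0,-w^\sigma).
\]
So every point of $\cJ_1$ lies on a chord, and belongs to $\cE$.

Let $\langle p\rangle\in\cE\setminus(\cX\cup AB)$. For $t\in\cN_1$, the map
$\pi_t$ is injective on $\cE$ and sends $\cJ_1$ onto
$\cX_1\subseteq\PG(1,Q)$. Hence $\pi_t(p)$ is not in $\cX_1$. Equivalently,
\[
M(t)=\frac{p_2^{\sigma^{-1}}-p_1^{\sigma^{-1}}t}{p_1-p_0t}\notin\cN_1
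\qquad\text{for all }t\in\cN_1.
\]
The determinant of $M$ is nonzero because $\langle p\rangle\notin\cX$. By Lemma
\ref{lem:weil}, $M$ is a constant multiple of $t$ or $1/t$. Since $p_1\neq0$,
this forces $\langle p\rangle=C:=(0,1,0)$.

It remains to exclude $C\in\cE$. In that case $\pi_t(C)=(1,-t^\sigma)$ is not
in $\cX_1$, so $q$ and $m$ are odd and $\pi_t(C)\in\cX_{-1}$. Consider the
$\theta$ lines $CP(t)$, $t\in\cN_1$. They are distinct since $C$ is free, and
$C$ is their only point in $\cE$. Each contains $P(-t)$ and, by Lemma
\ref{lem:proj}, a point of $\cJ_{-1}$. So they cover $\cX_{-1}\cup\cJ_{-1}$,
and this set is disjoint from $\cE$. Then $C$ is the only point of $\cE$ that
$\pi_1$ maps into $\cX_{-1}$. This contradicts $\pi_1(\cE)=\PG(1,Q)$.
\end{proof}

\section{The classification of maximum exterior sets}\label{sec:class}

We return to arbitrary $\delta$, and assume that
\begin{equation}\label{eq:range}
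m\geq11,\qquad n_1=m,\qquad n_2\geq3,\qquad 2\leq\delta\leq N-m-4.
\end{equation}

\begin{prop}\label{prop:induction}
A maximum exterior set $\cE$ is a line or is contained in $\cX\cup AB$.
\end{prop}

\begin{proof}
We use induction on $\delta$, starting from Proposition \ref{prop:plane}. Let
$\delta\geq3$, so that $N-m\geq7$. If $n_2\geq4$, choose four distinct points
$P(z)$ in $L_2$. Otherwise $n_3+\cdots+n_\ell\geq4$, and we choose them in
$L_3\cup\cdots\cup L_\ell$. Projection from any of them preserves
\eqref{eq:range}. By induction, either two of the four sets $\pi_z(\cE)$ are
lines, or three of them lie in $\cX\cup AB$.

In the first case $\cE$ lies in a plane through $P(z)$ and in a plane through
$P(z')$, with $z\neq z'$. If these planes were equal, every line through two
points of $\cE$ would meet $P(z)P(z')\subseteq\Omega_{\delta-2}$. So they are
distinct, and $\cE$ is a line.

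In the second case let $\langle p\rangle\in\cE$. For two distinct values
$z,z'$, the points $\pi_z(p)$ and $\pi_{z'}(p)$ are both on $AB$ or both on
$\cX$. If both are on $AB$, then
\[
p_{j+1}=z^{\sigma^j}p_j=z'^{\sigma^j}p_j\qquad(1\leq j\leq\delta-2).
\]
Hence $p_1=\cdots=p_{\delta-1}=0$ and $\langle p\rangle\in AB$.

Suppose that both are on $\cX$. Every point $(r_0,\ldots,r_{\delta-1})$ of
$\cX$ satisfies $g_0^{\sigma^i}r_i+g_1^{\sigma^i}r_{i+1}=0$, for
$0\leq i\leq\delta-2$, with a suitable $(g_0,g_1)\neq(0,0)$: take $(-t,1)$ for
$P(t)$ and $(1,0)$ for $A$. Apply this to $\pi_z(p)$, and put
$f=(f_0,f_1,f_2)=(-g_0z,\ g_0-g_1z^\sigma,\ g_1)\neq0$. Then both $p$ and
$P(z)$ satisfy
\begin{equation}\label{eq:recurrence}
f_0^{\sigma^i}X_i+f_1^{\sigma^i}X_{i+1}+f_2^{\sigma^i}X_{i+2}=0
\qquad(0\leq i\leq\delta-2).
\end{equation}
These $\delta-1$ equations are independent, so they define a line. Define $f'$
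in the same way from $z'$. If $f$ and $f'$ were proportional, then
$\langle p\rangle$ would lie on $P(z)P(z')\subseteq\Omega_{\delta-2}$, which is
impossible. By \eqref{eq:recurrence}, $f$ and $f'$ lie in the kernel of
\[
\bigl(p_{i+j}^{\sigma^{-i}}\bigr)_{0\leq i\leq\delta-2,\ 0\leq j\leq2},
\]
so this matrix has rank at most one.

If $p_0\neq0$, normalize $p_0=1$ and put $t=p_1$. Comparing row $i$ with row
$0$ gives $p_{i+1}=p_it^{\sigma^i}$ and $p_{i+2}=p_ip_2^{\sigma^i}$ for
$i\leq\delta-2$. It follows that $p=P(t)$. If $p_0=0$, let $p_s$ be the first
nonzero coordinate. For $s=1$, rows $0$ and $1$ would be independent. For
$2\leq s<\delta$, rows $s-2$ and $s-1$ would be independent. Thus
$\langle p\rangle=A$. In either case $\langle p\rangle\in\cX$.
\end{proof}

\begin{thm}\label{thm:main}
Assume \eqref{eq:range}. A set of points of $\PG(\delta,q^m)$ is a maximum
exterior set if and only if it is a line disjoint from $\Omega_{\delta-2}$, or
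a set $\cE_{S,T}$ satisfying Condition \eqref{eq:diamond}.
\end{thm}

\begin{proof}
Sufficiency is clear for lines, and is Theorem \ref{thm:BGL} otherwise. By
Proposition \ref{prop:induction}, it remains to consider a maximum exterior set
$\cE\subseteq\cX\cup AB$. Put $S=\{b:\cE\cap\cX_b\neq\emptyset\}$. Note that
$1\notin S$, since $L_1=\cX_1$.

Project successively from $\delta-2$ points outside the first block. We obtain
a maximum exterior set $\cE'\subseteq\cX\cup AB$ in $\PG(2,Q)$ for a system
with $n_1=m$. By Lemma \ref{lem:proj}, the composite map is injective on $\cE$,
sends $\cE\cap\cX_b$ into $\cX_b$, fixes $A$ and $B$, and permutes the
components of $AB$. Since $\pi_1$ maps $\cE'$ bijectively onto $\PG(1,Q)$, we
get $A,B\in\cE'$ and
\[
|\cE'\cap\cX_b|+|\cE'\cap\cJ_b|=\theta\qquad(b\in\F_q^*).
\]
If $b\notin S$, it follows that $\cJ_b\subseteq\cE'$. If $b\in S$, take
$P\in\cE'\cap\cX_b$. The $\theta$ lines joining $P$ to the points of $\cX_1$
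are distinct. Each meets $AB$ in a point of $\cJ_b$, and this point is not in
$\cE'$. So $\cE'\cap\cJ_b=\emptyset$ and $\cX_b\subseteq\cE'$. Since all
components have $\theta$ points, we conclude that
\[
\cE=\{A,B\}\cup\bigcup_{b\in S}\cX_b\cup\bigcup_{a\in T}\cJ_a
\]
for some $T\subseteq\F_q^*$. Moreover $S\cap\Lambda=\emptyset$, because
$L_i\subseteq\cX_{\lambda_i}$.

Now choose integers $0\leq e_i\leq n_i$ with sum $\delta-1$, and put
$g=\prod_i\lambda_i^{e_i}$. Projecting $e_i$ times from the $i$-th block, for
every $i$, maps $\cE$ bijectively onto $\PG(1,Q)$. It sends $\cX_b$ onto
$\cX_b$ for $b\in S$, and $\cJ_a$ onto $\cX_{a/g}$. Hence
\[
\F_q^*\setminus T=Sg.
\]
Given $i\geq2$, we may take $e_1\geq1$ and $e_i<n_i$, since
$1\leq\delta-1\leq N-2$. Moving one unit from $e_1$ to $e_i$ replaces $g$ by
$g\lambda_i$, so $S\lambda_i=S$. Therefore $S$ is a union of cosets of $G$.
Then $Sg=S$ and $T=\F_q^*\setminus S$, and \eqref{eq:diamond} holds.
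\end{proof}

Combining the theorem with Proposition \ref{prop:dictionary} gives the
following.

\begin{cor}\label{cor:codes}
Assume \eqref{eq:range}. The non-additive scalar-closed MSRD codes $\cC$ of
distance $\delta$ with $\cC+K=\cC$ are exactly the codes $\cC_{S,T}$ with
$S\neq\emptyset$ satisfying \eqref{eq:diamond}. Their number is
\[
2^{[\F_q^*:G]-1}-1.
\]
In particular, for some choice of $\Lambda$ such a code with $\ell$ blocks
exists if and only if $\ell\leq(q-1)/p$, where $p$ is the least prime divisor
of $q-1$.
\end{cor}

\begin{remark}\label{rem:one}
Apart from ensuring $q\geq3$, the second block was used in Section
\ref{sec:plane} only for Lemma \ref{lem:tangent}. It is not needed there if
$\sigma$ is $x\mapsto x^q$ or its inverse. Indeed, for $\xi\notin\F_q$ the
chord through $v(1)$ and $v(\xi)$ contains $Y(\eta)$, where
$\eta=(\xi^{\sigma^2}-\xi)/(\xi^\sigma-\xi)$. We have $N_m(\eta)=N_m(g(\xi))$
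for the squarefree polynomial $g=(X^{q^2}-X)/(X^q-X)$. By Weil's bound, each
value in $\F_q^*$ is taken by $N_m(g(\xi))$ at least
$(Q-q^2)/(q-1)-q^2\sqrt Q>q$ times. By $\Sigma$-invariance, no $Y(\eta)$ with
$\eta\neq0$ is free, contradicting \eqref{eq:D}. For these $\sigma$, Theorem
\ref{thm:main} therefore also holds when $\ell=1$, $N=m\geq11$, $\delta=2$ and
$q\geq3$. Its non-linear examples are then the sets of Donati and Durante
\cite{DD}.
\end{remark}

\section{Further families of MSRD codes}\label{sec:further}

We no longer assume \eqref{eq:range}. The first family shows that the
classification fails for short blocks. Let $\mathbf e_0,\ldots,\mathbf
e_\delta$ be the standard basis of $\F^{\delta+1}$.

\begin{prop}\label{prop:subfield}
Suppose that all $a_i$ and all $V_i$ lie in a field $\F_0$ with
$\F_q\subseteq\F_0\subsetneq\F$. Let $I\subseteq\F$ be invariant under the maps
$u\mapsto\alpha u+\beta$ with $\alpha\in\F_0^*$, $\beta\in\F_0$. Then
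\[
\cE_I=\{\mathbf e_0\}\cup\{u\mathbf e_0+\mathbf e_\delta:u\notin I\}\cup
\{u\mathbf e_0+\mathbf e_1:u\in I\}
\]
is a maximum exterior set, and it is not a line if $\emptyset\neq I\neq\F$.
\end{prop}

\begin{proof}
A span of at most $\delta-1$ points of $L$ lies in the kernel of a composite
$\pi$ of $\delta-1$ projections $\pi_z$, each with $z\in\F_0^*$. We have
\[
\pi(\mathbf e_0)=(h,0),\qquad\pi(\mathbf e_\delta)=(0,1),\qquad
\pi(\mathbf e_1)=(h',h''),
\]
with $h,h''\in\F_0^*$ and $h'\in\F_0$. By the invariance of $I$, the three
parts of $\cE_I$ are mapped onto $\{(1,0)\}$, $\{(u,1):u\notin I\}$ and
$\{(u,1):u\in I\}$. So $\pi$ is defined and injective on $\cE_I$, and no line
through two points of $\cE_I$ meets its kernel. The last claim is clear.
\end{proof}

If $Q_0=|\F_0|$, this gives $2^r-2$ non-additive scalar-closed MSRD codes,
where $r=1+(Q-Q_0)/(Q_0^2-Q_0)$ is the number of orbits of the affine group on
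$\F$. When $[\F:\F_0]$ is coprime to $q-1$, every $\Lambda$ containing $1$ can
occur. For example, if $q$ and $m$ are even we may take $q-1$ blocks of length
$m/2$. The mere existence of codes with such parameters also follows by
applying \cite{BGL} over an intermediate field. The point here is that the
vertex is the given code $K$.

The next family carries the product switching of Shi, Krotov and \"Ozbudak
\cite{SKO} over to several blocks, and also applies when $m$ is prime.

\begin{prop}\label{prop:product}
Let $\ell\leq q-1$, $n=\max_in_i$, $m\geq2n$ and $2\leq\delta\leq N-1$. There
are MSRD codes of distance $\delta$ in $\F^N$ which are not translates of
additive codes.
\end{prop}

\begin{proof}
Identify $\F$ with $\F_{q^n}\oplus\F_{q^{m-n}}$ as an $\F_q$-space. Let $\cC'$
and $\cC''$ be LRS codes of distance $\delta$ over these two fields, with the
given block lengths. For any function $F:\cC''\to\F_{q^n}^N/\cC'$, put
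\[
\cC_F=\{(\mathbf z',\mathbf z''):\mathbf z''\in\cC'',\
\mathbf z'\in F(\mathbf z'')\}.
\]
This code has $Q^{N-\delta+1}$ words. The weight of a pair is at least the
weight of either component. Two distinct words differ by a nonzero word of
$\cC''$ in the second component or, failing that, by a nonzero word of $\cC'$
in the first. So $\cC_F$ is MSRD. It is a translate of an additive code only if
$F-F(0)$ is additive. As $|\cC''|\geq4$, we can choose $F$ for which this
fails.
\end{proof}

Finally, for $\delta=2$ the number of blocks is unrestricted once the vertex is
given up.

\begin{prop}\label{prop:two}
Let $Q\geq5$, $\ell\geq3$ and $1\leq n_i\leq m$. Let
$s_i:\F^{n_i}\to\F$ be a linear form with $\F_q$-independent coefficients. Then
\[
\Bigl\{\mathbf z\in\F^N:\sum_{i=1}^\ell s_i(\boldsymbol z^{(i)})^{Q-2}=0\Bigr\}
\]
is a non-additive scalar-closed MSRD code of distance $2$.
\end{prop}

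\begin{proof}
The map $x\mapsto x^{Q-2}$ is a multiplicative permutation of $\F$, so the code
is scalar-closed and has $Q^{N-1}$ words. Adding a vector of weight one changes
exactly one $s_i$, so the distance is $2$. There are codewords on which
$(s_1,\ldots,s_\ell)$ equals $(1,0,-1,0,\ldots,0)$ and $(0,x,-x,0,\ldots,0)$.
Additivity would give $1+x^{-1}=(1+x)^{-1}$ for all $x\neq0,-1$. This equation
has at most two solutions, whereas $Q-2\geq3$.
\end{proof}

\section{The case \texorpdfstring{$\ell=q-1$}{l=q-1}}\label{sec:full}

Let $q$ and $m\geq2$ be arbitrary, and let $\ell=q-1$, $n_1=\cdots=n_\ell=m$
and $\delta=N-1$. After choosing bases, we regard a word as a tuple
$f=(f_1,\ldots,f_\ell)$ of $\F_q$-linear maps $\F\to\F$. A \emph{position} is a
pair $(i,\langle x\rangle_{\F_q})$ with $x\neq0$, and $f$ \emph{vanishes} there
if $f_i(x)=0$. There are $\ell\theta=Q-1$ positions.

Let $\cC$ be a scalar-closed MSRD code of distance $N-1$. It is a union of
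$Q+1$ one-dimensional subspaces, and any two of them span a linear MSRD code. A
nonzero difference of codewords vanishes at no more than one position. Hence
evaluation at two distinct positions is a bijection $\cC\to\F^2$, and exactly
one of the $Q+1$ subspaces vanishes at each position. Therefore
\begin{equation}\label{eq:two}
\text{exactly two one-dimensional subspaces of $\cC$ have weight $N$.}
\end{equation}

For $q=2$ the next lemma is Payne's theorem on translation ovals \cite{Payne}.
For $m=2$ it is the theorem of Thas \cite{Thas} and Orr \cite{Orr} on flocks of
the Miquelian inversive plane. Principal minors of Dickson matrices were used
to study linear sets in \cite{CMPe}.

\begin{lem}\label{lem:flock}
Let $f,g$ be words of weight $N$ spanning a linear MSRD code of dimension $2$.
For each $i$ there are $b_i\in\F^*$ and a generator $\sigma_i$ of
$\operatorname{Gal}(\F\vert\F_q)$ such that $g_i(x)=b_if_i(x)^{\sigma_i}$ for
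all $x$.
\end{lem}

\begin{proof}
The ratios $g_i(x)/f_i(x)$ at the $Q-1$ positions are distinct and nonzero. So
for every $t\in\F^*$, one of the maps $g_if_i^{-1}-t\cdot\mathrm{id}$ is
singular. Write $g_if_i^{-1}(x)=\sum_{s=0}^{m-1}c_{i,s}x^{q^s}$, and let
$M_i=(c_{i,k-j}^{q^j})_{j,k\in\mathbb Z/m\mathbb Z}$ be its Dickson matrix. Put
\[
\Delta_i(Y_0,\ldots,Y_{m-1})=
\det\bigl(\operatorname{diag}(Y_0,\ldots,Y_{m-1})-M_i\bigr).
\]
A linearized polynomial is singular exactly when its Dickson matrix is. Thus
$\prod_i\Delta_i(Y,Y^q,\ldots,Y^{q^{m-1}})$ is monic of degree $Q-1$ and
vanishes on $\F^*$, so it equals $Y^{Q-1}-1$.

Each variable has degree at most $q-1$ in $\prod_i\Delta_i$. The substitution
$Y_j=Y^{q^j}$ is injective on such polynomials, by uniqueness of base-$q$
expansions. Hence
\[
\prod_{i=1}^{q-1}\Delta_i=(Y_0\cdots Y_{m-1})^{q-1}-1=
\prod_{\lambda\in\F_q^*}(Y_0\cdots Y_{m-1}-\lambda).
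\]
The factors on the right are irreducible of degree $m$, so each $\Delta_i$ is
one of them. It follows that $\det M_i\neq0$, while all proper principal minors
of $M_i$ vanish.

Consider the directed graph with an arc $j\to k$ for each nonzero entry of
$M_i$. It has a directed cycle, loops being allowed, since $\det M_i\neq0$. The
vertices of a shortest cycle span no further arcs, so the corresponding
principal minor is nonzero. This cycle therefore passes through all $m$
vertices and is the whole graph. So exactly one $c_{i,s}$ is nonzero, and
$\gcd(s,m)=1$.
\end{proof}

\begin{thm}\label{thm:full}
Let $m\geq2$. Every scalar-closed MSRD code $\cC$ with $q-1$ blocks of length
$m$ and minimum distance $N-1$ is linear.
\end{thm}

\begin{proof}
Let $f,g$ span the two subspaces in \eqref{eq:two}, and let $h\in\cC$ lie in
neither of them. Then $h$ has weight $N-1$. By \eqref{eq:two}, applied to the
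linear codes $\langle f,h\rangle$ and $\langle g,h\rangle$, there are
$\alpha,\beta\in\F^*$ such that $h-\alpha f$ and $h-\beta g$ have weight $N$.

Fix $i$ and use $u=f_i(x)$ as the variable. Lemma \ref{lem:flock}, applied to
the pairs $(f,g)$, $(f,h-\alpha f)$ and $(g,h-\beta g)$, gives
\[
g_i=bu^{\tau},\qquad
h_i=\alpha u+b'u^{\tau'}=\beta bu^{\tau}+b''u^{\tau\tau''},
\]
where $b,b',b''$ are nonzero and $\tau,\tau',\tau''$ are nontrivial
automorphisms. Distinct automorphisms are linearly independent, and $\tau$
differs from both $1$ and $\tau\tau''$. Hence $\tau'=\tau$ and $b'=\beta b$,
that is, $h_i=\alpha f_i+\beta g_i$. Since $\alpha$ and $\beta$ do not depend
on $i$, we get $h\in\langle f,g\rangle$. Thus $\cC=\langle f,g\rangle$.
\end{proof}

\end{document}
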